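\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathbf{T}}

\begin{document}
\title[Three-dimensional CR Yamabe Solitons]{The Classification of Three-dimensional Pseudo-Gradient CR Yamabe Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V05; Secondary 53C17, 53C25}
\keywords{CR Yamabe soliton, pseudohermitian torsion, CR Paneitz operator.}

\begin{abstract}
We classify complete three-dimensional pseudo-gradient CR Yamabe solitons up to isomorphism, with no assumption on the torsion. Every non-trivial one is given explicitly by a function of one variable and a discrete subgroup of a plane. This determines exactly which manifolds occur, both in general and for vanishing torsion. In the closed case, we prove a stronger form of a conjecture of Cao, Chang and Chen on potentials in the kernel of the CR Paneitz operator. We also show that, up to scaling, exactly one complete torsion-free pseudohermitian $3$-manifold of non-constant curvature is a CR Yamabe soliton.
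\end{abstract}

\maketitle

\section{Introduction}

Solitons are the solutions of a geometric flow that move only by scaling and symmetries, and they are the expected models for its singularities. For the CR Yamabe flow $\partial_t\theta=-2W\theta$, where $W$ is the Tanaka-Webster curvature, Cao, Chang and Chen \cite{ccc} introduced two such notions. Throughout, $(M^3,J,\theta)$ is a connected pseudohermitian manifold without boundary, and \emph{complete} refers to the Carnot-Carath\'eodory distance. Results of \cite{ccc} are numbered as in its arXiv version.

\begin{definition}
$(M^3,J,\theta)$ is a \emph{CR Yamabe soliton} if $W\theta+\frac12L_X\theta=\mu\theta$ and $L_XJ=0$ for some vector field $X$ and some $\mu\in\R$. In terms of the potential $f=\theta(X)$ and the torsion $A_{11}$, this reads
\begin{equation}\label{sol}
W+\tfrac12f_0=\mu,\qquad f_{11}+iA_{11}f=0.
\end{equation}
It is a \emph{pseudo-gradient CR Yamabe soliton} if some real function $\varphi$ satisfies
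\begin{equation}\label{pg}
W+\tfrac12\Delta_b\varphi=\mu,\qquad \varphi_{11}=0,\qquad\varphi_0=0,
\end{equation}
and it is then \emph{non-trivial} if $\varphi$ is not constant. The cases $\mu>0$, $\mu=0$, $\mu<0$ are called shrinking, steady and expanding.
\end{definition}

A closed CR Yamabe soliton has $W\equiv\mu$ by \cite[Theorem 1.1]{ccc}, a result extended to all dimensions by Ho \cite{ho}. Let $P_0$ be the CR Paneitz operator. Conjecture 1.2 of \cite{ccc} states that the torsion of a closed soliton vanishes if $P_0f=0$ and $f$ has no zeros. It is proved there when the contact class contains a form of zero CR $Q$-curvature, and \cite{ccc2} treats solitons with $P_0f=0$ under sign conditions on curvature and torsion. Our first result allows $f$ to have zeros and also determines it.

\begin{theorem}\label{A}
Let $(M^3,J,\theta,f,\mu)$ be a closed CR Yamabe soliton with $P_0f=0$. If $f$ does not change sign, then $f$ is constant, and so $A_{11}=0$ unless $f\equiv0$. On the other hand, the $3$-torus carries a soliton with $P_0f=0$, sign-changing $f$ and nowhere vanishing torsion.
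\end{theorem}

\begin{remark}
If $f$ has no zeros, then $\theta/|f|$ is torsion-free. The conjecture itself can therefore also be deduced from \cite[Theorem 1.2]{ccc}, Lempert's embedding theorem \cite{lem} and Takeuchi's theorem on zero $Q$-curvature \cite{tak}. Our proof uses none of these.
\end{remark}

Our main subject is complete pseudo-gradient solitons. Assuming that the torsion vanishes, \cite[Theorem 1.3]{ccc} shows that a non-trivial potential is isoparametric and that $M$ is diffeomorphic to $\R^3$, $\Sph^1\times\R^2$, $\mathbb T^2\times\R$, $\Sph^2\times\R$, $\Sph^3$ or a lens space. We remove the assumption and determine the solitons themselves. They are built from the following data.

\begin{definition}\label{prof}
A \emph{profile} consists of an interval $I\subset\R$ with non-empty interior $I^\circ$ and functions $U,V\in C^\infty(I)$ such that

(a) $U>0$ on $I^\circ$;

(b) $U=0$ and $U'\neq0$ at each endpoint that belongs to $I$;

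(c) $\int ds/\sqrt U$ diverges at each end, finite or not, that does not belong to $I$.

\noindent Let $E$ be the plane of solutions of $v''+Vv=0$ on $I$. For each endpoint $s_\pm$ that belongs to $I$, define $n_\pm\in E$ by
\[
n_\pm(s_\pm)=0,\qquad n_\pm'(s_\pm)=8\pi/U'(s_\pm).
\]
A discrete subgroup $\Lambda\subset E$ is \emph{admissible} if $\Lambda\cap\R n_\pm=\Z n_\pm$ for each such endpoint. The \emph{model} $M(U,V,\Lambda)$ is $I\times E/\Lambda$ with the orbits of the circle $\R n_\pm/\Z n_\pm$ over $s_\pm$ collapsed to points. Writing the elements of $E$ as $xp+yq$ for a basis $p,q$, its pseudohermitian structure is given over $I^\circ$ by the coframe
\begin{equation}\label{model}
\theta=p(s)\,dx+q(s)\,dy,\qquad
\theta^1=\frac{ds}{\sqrt U}+\frac i2\sqrt U\,\bigl(p'(s)\,dx+q'(s)\,dy\bigr).
\end{equation}
\end{definition}

\begin{theorem}\label{B}
The non-trivial complete three-dimensional pseudo-gradient CR Yamabe solitons are, up to isomorphism, exactly the models $M(U,V,\Lambda)$ with potential $\varphi=s$ and
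\begin{equation}\label{ode}
UV=U''-U'+4\mu .
\end{equation}
The soliton determines $(I,U,V,\Lambda)$ uniquely, and
\[
W=\mu-\tfrac14U'(\varphi),\qquad |A_{11}|=\tfrac14|UV|(\varphi).
\]
In particular $\varphi$ is isoparametric, and the automorphisms of the soliton act transitively on each of its level sets.
\end{theorem}

Equation (\ref{ode}) merely defines $V$. So $U$ is a free function, subject only to (a)--(c) and to $U''-U'+4\mu=0$ at the endpoints in $I$, and torsion is the rule. The simplest example is $I=\R$, $U=1$, $V=4\mu$.

\begin{theorem}\label{C}
Fix $\mu\in\R$. A $3$-manifold carries a non-trivial complete pseudo-gradient CR Yamabe soliton with constant $\mu$ if and only if it is diffeomorphic to one of
\[
\R^3,\quad \Sph^1\times\R^2,\quad \mathbb T^2\times\R,\quad \Sph^2\times\R,\quad \Sph^2\times\Sph^1,\quad \Sph^3,\quad L(k,l).
\]
\end{theorem}

\begin{corollary}\label{D}
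The torsion-free solitons in Theorem \ref{B} are those with $V=0$ and $U=4\mu s+\alpha+\beta e^s$. They have $W=-\frac14\beta e^\varphi$ and form six families:

(i) $\beta=0$, $\mu\neq0$, and $I$ is a closed half-line;

(ii) $\beta=0$, $\mu=0$, $\alpha>0$, and $I=\R$;

(iii) $\beta<0$, $\mu>0$, $\max_\R U>0$, and $I$ is compact;

(iv) $\beta<0$, $\mu\le0$, $\sup_\R U>0$, and $I=(-\infty,s_+]$;

(v) $\beta>0$, $\mu<0$, $\min_\R U<0$, and $I=(-\infty,s_+]$;

(vi) $\beta>0$, $\mu<0$, $\min_\R U=0$, and $I=(-\infty,s_+)$.

\noindent In (iv)--(vi), $s_+$ is the smallest zero of $U$. The manifolds that occur are $\Sph^3$ and $L(k,l)$ in (iii); $\R^3$ and $\Sph^1\times\R^2$ in (i), (iv) and (v); and $\R^3$, $\Sph^1\times\R^2$ and $\mathbb T^2\times\R$ in (ii) and (vi). In particular, $\Sph^2\times\R$ does not occur with vanishing torsion.
\end{corollary}

\begin{remark}
Without torsion, the local quotient by the Reeb flow is a two-dimensional gradient Ricci soliton. These were classified by Bernstein and Mettler \cite{bm} and by Ramos \cite{ra}, and the transverse metrics in Corollary \ref{D} are on their lists. The steady torsion-free solitons also appear, under curvature sign and decay hypotheses, in the work of Chang, Tie and Zhou \cite{ctz}. With torsion there is no quotient metric. The study of the level sets of $\varphi$ goes back to \cite{csz,ccc}, and the collapsing in Definition \ref{prof} is the one familiar from contact toric manifolds \cite{ler}.
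\end{remark}

The method also applies to non-compact solutions of (\ref{sol}). These were studied in \cite{cchl} in the steady case under curvature assumptions, and by Ho and Wang \cite{hw}, who classified them on the standard Heisenberg group. Let $H^3=\mathbb C\times\R$ have coordinates $(z=x+iy,t)$, contact form $\Theta=dt+x\,dy-y\,dx$ and its usual CR structure.

\begin{theorem}\label{E}
Let $(M^3,J,\theta,f,\mu)$ be a complete CR Yamabe soliton with vanishing torsion and $W\not\equiv\mu$. Then, up to isomorphism, either

(i) $\mu\neq0$ and $(M,\theta)=(H^3,\Theta)$, or

(ii) $\mu<0$ and $(M,\theta)=\Bigl(H^3,\ \dfrac{2}{|\mu|}\,\dfrac{\Theta}{1+|z|^2}\Bigr)$.

\noindent Both cases occur.
\end{theorem}

We do not classify the solutions of (\ref{sol}) that are non-compact and have torsion, nor the closed ones with sign-changing $f$.

Section 2 fixes notation, and Section 3 proves Theorem \ref{A}. Section 4 contains the key step: a first integral involving the torsion, which must vanish on a complete soliton. Theorems \ref{B} and \ref{C} and Corollary \ref{D} are proved in Section 5, and Theorem \ref{E} in Section 6. The Appendix constructs the compact profiles needed for Theorem \ref{C}.

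\section{Preliminaries}

We use the conventions of \cite{ccc}. Let $\T$ be the Reeb field, $\xi=\ker\theta$, and $g=\frac12d\theta(\cdot,J\cdot)$ on $\xi$. For a local $g$-orthonormal frame $e_1,e_2=Je_1$, let $e^1,e^2,\theta$ be dual to $e_1,e_2,\T$, and put $Z_1=\frac12(e_1-ie_2)$ and $\theta^1=e^1+ie^2$. The Tanaka-Webster connection is given by $\nabla e_1=\sigma\otimes e_2$, $\nabla e_2=-\sigma\otimes e_1$ and $\nabla\T=0$. With $A_{11}=a-ib$, the structure equations are
\begin{equation}\label{str}
\begin{aligned}
d\theta&=2e^1\wedge e^2,\\
de^1&=\sigma\wedge e^2+\theta\wedge(ae^1+be^2),\\
de^2&=-\sigma\wedge e^1+\theta\wedge(be^1-ae^2),\\
d\sigma&\equiv-2We^1\wedge e^2\pmod\theta .
\end{aligned}
\end{equation}
They determine $\sigma,a,b$ and $W$. We also regard the torsion as the trace-free symmetric form $A$ on $\xi$ with $A(e_1,e_1)=a$ and $A(e_1,e_2)=b$.

Indices $0,1,\bar1$ denote covariant derivatives along $\T,Z_1,Z_{\bar1}$. For a real function $v$ we set $\nabla v=(e_1v)e_1+(e_2v)e_2$ and $\Delta_bv=v_{1\bar1}+v_{\bar11}$. We have \cite{lee}
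\begin{equation}\label{comm}
v_{1\bar1}-v_{\bar11}=iv_0,\qquad v_{01}-v_{10}=A_{11}v_{\bar1},\qquad v_{11\bar1}-v_{1\bar11}=iv_{10}+Wv_1 .
\end{equation}
If $A=0$, then $W_0=0$, the last line of (\ref{str}) is an equality, and the index $0$ commutes with the others. The contact vector field $X_v$ with $\theta(X_v)=v$ satisfies (see \cite{cl})
\begin{equation}\label{ham}
X_v=v\T+\tfrac12J\nabla v,\qquad L_{X_v}\theta=v_0\theta,\qquad L_{X_v}J=0\iff v_{11}+iA_{11}v=0 .
\end{equation}

Curves tangent to $\xi$ are called Legendrian, and their $g$-lengths define the Carnot-Carath\'eodory distance $d_c$. By Chow's theorem $d_c$ is finite and induces the topology of $M$; in particular, $\nabla v\equiv0$ implies that $v$ is constant. If $M$ is complete, then so are its covering spaces, and closed bounded sets are compact. We do not assume that the Webster metric $g+\theta^2$ is complete, nor that $\T$ has a complete flow.

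\begin{lemma}\label{kill}
Suppose $L_XJ=0$ and $L_X\theta=c\theta$ for a constant $c$. Then $XW=-cW$. If $M$ is complete, then $X$ is complete.
\end{lemma}

\begin{proof}
The local flow $\Phi_t$ multiplies $\theta$ by $e^{ct}$. Hence it multiplies $W$ by $e^{-ct}$ and Legendrian lengths by $e^{ct/2}$. Fix $o\in M$ and $\epsilon>0$ such that $\Phi_t(o)$ exists for $|t|\le\epsilon$. Let $\gamma$ be a Legendrian arc from $o$ to any point. As long as $|t|\le\epsilon$ and $\Phi_t$ is defined on all of $\gamma$, the arc $\Phi_t(\gamma)$ stays in a fixed bounded set, which is relatively compact. Therefore $\Phi_t$ is defined on $\gamma$ for all $|t|\le\epsilon$. Since $\epsilon$ does not depend on $\gamma$, the field $X$ is complete.
\end{proof}

\section{The Structure of Closed CR Yamabe Solitons}

Recall that $P_1f=f_{\bar111}+iA_{11}f_{\bar1}$ and $P_0f=2\,\mathrm{Re}\,(P_1f)_{,\bar1}$.

\begin{lemma}\label{G}
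If $f_{11}+iA_{11}f=0$, then $G=ff_{\bar11}-f_1f_{\bar1}$ satisfies $G_1=fP_1f$.
\end{lemma}

\begin{proof}
We have $G_1=ff_{\bar111}-f_{11}f_{\bar1}=f(f_{\bar111}+iA_{11}f_{\bar1})$.
\end{proof}

\textbf{The Proof of Theorem \ref{A}:}

\begin{proof}
By \cite[Theorem 1.1]{ccc} we have $f_0=0$. Thus $f_{\bar11}=\frac12\Delta_bf$ and $G$ is real. Only this fact, $P_0f=0$ and the second equation of (\ref{sol}) are used below, so we may assume $f\ge0$. Integrating against $\theta\wedge d\theta$,
\[
0=\int_MG\,P_0f=-2\,\mathrm{Re}\int_MG_{\bar1}P_1f=-2\int_Mf|P_1f|^2 .
\]
Hence $G_1=fP_1f=0$ and $G$ is constant. At a minimum point of $f$ we have $G=\frac12f\Delta_bf\ge0$, whereas $\int_MG=-2\int_M|f_1|^2$. So $f$ is constant, and (\ref{sol}) gives $A_{11}f=0$.

For the example, take coordinates $(s,x,y)$ on $(\R/2\pi\Z)^3$ and
\[
\theta=\cos s\,dx+\sin s\,dy,\qquad e^1=ds,\qquad e^2=\tfrac12(-\sin s\,dx+\cos s\,dy).
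\]
Then (\ref{str}) holds with $a=0$, $b=\frac14$, $\sigma=-\frac14\theta$ and $W=\frac14$. The field $X=\partial_x$ preserves the coframe, so this is a soliton with $\mu=\frac14$ and $f=\cos s$. Here $f_1=-\frac12\sin s$ and $f_{\bar11}=-\frac14\cos s$, so $G=-\frac14$. By Lemma \ref{G}, $P_1f=0$ where $f\neq0$, hence everywhere. Thus $P_0f=0$.
\end{proof}

\section{Complete Pseudo-Gradient CR Yamabe Solitons}

Call a non-constant real function $\psi$ \emph{concircular} if $\psi_{11}=\psi_0=0$. Equivalently,
\begin{equation}\label{hess}
\nabla_Y\nabla\psi=\rho Y\quad\text{for all }Y\in\xi,\qquad\text{where }\rho=\Delta_b\psi .
\end{equation}
Let $\mathcal C=\{\nabla\psi=0\}=\{d\psi=0\}$ be its critical set and $M_*=M\setminus\mathcal C$.

\begin{lemma}\label{crit}
We have $\rho\neq0$ on $\mathcal C$. The set $\mathcal C$ is empty or a closed one-dimensional submanifold tangent to $\T$. In particular, $M_*$ is connected and dense.
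\end{lemma}

\begin{proof}
By (\ref{comm}), $\rho_1=2\psi_{1\bar11}=2iA_{11}\psi_{\bar1}-2W\psi_1$. Together with (\ref{hess}), this is a homogeneous linear ODE for $(\nabla\psi,\rho)$ along any Legendrian curve. If both vanished at one point, they would vanish everywhere and $\psi$ would be constant. So $\rho\ne0$ on $\mathcal C$, and by (\ref{hess}) the section $\nabla\psi$ of $\xi$ is transverse to the zero section. Finally, the local Reeb flow preserves $\psi$, hence $\mathcal C$.
\end{proof}

On $M_*$ we put $u=|\nabla\psi|$ and $h=\rho/u$, and we use the frame with $e_1=\nabla\psi/u$.

\begin{lemma}\label{frame}
On $M_*$ we have
\begin{gather}
d\psi=ue^1,\qquad d\log u=he^1-a\theta,\label{du}\\
[e_1,e_2]=-he_2-2\T,\qquad[\T,e_1]=-ae_1-2be_2,\qquad[\T,e_2]=ae_2,\label{br}\\
e_2a=e_2b=0,\qquad e_2h=-2a,\qquad \T h=-e_1a-ah,\label{der}\\
2W=2b-e_1h-h^2.\label{W}
\end{gather}
\end{lemma}

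\begin{proof}
Since $\nabla_Y(ue_1)=(Yu)e_1+u\sigma(Y)e_2$, equation (\ref{hess}) gives $e_1u=uh$, $e_2u=0$ and $\sigma=he^2+\sigma(\T)\theta$. By (\ref{str}), the identity $d(ue^1)=0$ then gives $\T u=-au$ and $\sigma(\T)=-b$. This proves (\ref{du}), and (\ref{str}) becomes
\[
de^1=a\,\theta\wedge e^1,\qquad de^2=h\,e^1\wedge e^2+\theta\wedge(2be^1-ae^2),
\]
which gives (\ref{br}). The closedness of $he^1-a\theta$ yields all of (\ref{der}) except $e_2b=0$. That follows from $d(de^2)=0$, which reads $\T h+2e_2b+e_1a+ah=0$. Evaluating $d\sigma$ on $(e_1,e_2)$ gives (\ref{W}).
\end{proof}

For the rest of this section, $\psi=\varphi$ is the potential of a non-trivial pseudo-gradient soliton. Then $\rho=2\mu-2W$, that is,
\begin{equation}\label{eq}
uh=2\mu-2b+e_1h+h^2 .
\end{equation}

\begin{lemma}\label{first}
There is a constant $c$ such that $A(\nabla\varphi,\nabla\varphi)=c\,e^{\varphi/2}$ on $M$.
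\end{lemma}

\begin{proof}
By (\ref{br}) and (\ref{der}),
\[
e_2e_1h=e_1e_2h+he_2h+2\T h=-4e_1a-4ah .
\]
Applying $e_2$ to (\ref{eq}) thus gives $-2au=-4e_1a-8ah$, or
\begin{equation}\label{a1}
e_1a=\tfrac12au-2ah .
\end{equation}
It follows from (\ref{du}), (\ref{der}) and (\ref{a1}) that $e_1$ and $e_2$ annihilate $au^2e^{-\varphi/2}=A(\nabla\varphi,\nabla\varphi)e^{-\varphi/2}$. This function is smooth on $M$ and $M_*$ is dense, so it is constant.
\end{proof}

\begin{proposition}\label{czero}
If $M$ is complete, then $c=0$.
\end{proposition}

\begin{proof}
Suppose $c\neq0$. Then $M_*=M$. Put $U=u^2$ and $\kappa=aU=ce^{\varphi/2}$. By Lemma \ref{frame}, (\ref{eq}) and (\ref{a1}),
\begin{equation}\label{jet}
\begin{gathered}
d\varphi=ue^1,\qquad dU=2\rho\,d\varphi-2\kappa\theta,\\
d\rho=(\rho-2\mu+2b)\,d\varphi-\frac{2\kappa}u\,e^2-\frac\kappa2\,\theta .
\end{gathered}
\end{equation}
Applying $[\T,e_1]=-ae_1-2be_2$ to $\rho$, we find $\T b=2ab+\kappa/8$. Consequently
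\[
B=Ub+U^2/32\qquad\text{satisfies}\qquad \T B=e_2B=0 .
\]

By (\ref{jet}), the map $F=(\varphi,U,\rho):M\to\R\times(0,\infty)\times\R$ is a local diffeomorphism, so the coordinate vector fields pull back to $M$. Both $\partial_U$ and $\partial_\rho$ are combinations of $\T$ and $e_2$, so they annihilate $B$. The field $\partial_\rho=-(u/2\kappa)e_2$ is Legendrian and has constant length along each of its orbits. Hence it is complete.

Choose a short arc $\gamma$, parametrized by a compact interval $I_0$, with $F(\gamma(s))=(s,U_0,\rho_0)$. Let $\tau(s)\in(0,U_0]$ be the forward lifetime of the orbit of $-\partial_U$ through $\gamma(s)$. Since $\tau$ is lower semicontinuous, it attains its minimum at some $s_*\in I_0$. Put $U_*=U_0-\tau(s_*)\ge0$. Moving $\gamma$ by the flow of $-\partial_U$ and then by that of $\partial_\rho$, we obtain a smooth section $S$ of $F$ over the box
\[
\mathcal B=I_0\times(U_*,U_0]\times\R .
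\]
The function $B\circ S$ depends only on the first variable, so it is bounded.

Pick $s_1\in I_0$ with $s_1\neq s_*$ and set $2\rho_*=(U_0-U_*)/(s_1-s_*)$. The straight segment from $(s_1,U_0,\rho_*)$ to $(s_*,U_*,\rho_*)$ lies in $\mathcal B$, apart from its last point. Along it $dU=2\rho\,d\varphi$ and $d\rho=0$. By (\ref{jet}), its image under $S$ is Legendrian, and on it
\[
e^1=\frac{d\varphi}{\sqrt U},\qquad e^2=\frac{\sqrt U}{2\kappa}\Bigl(\rho_*-2\mu+\frac{2B}U-\frac U{16}\Bigr)d\varphi .
\]
Its length is therefore at most a constant times $\int_{U_*}^{U_0}dU/\sqrt U<\infty$. By completeness it converges to a point $z\in M$ with $F(z)=(s_*,U_*,\rho_*)$.

Consider the local inverse of $F$ on a small ball around $F(z)$ that sends $F(z)$ to $z$. It agrees with $S$ near the end of the segment, hence on the whole convex intersection of the ball with $\mathcal B$. Thus $S(s_*,U,\rho_*)\to z$ as $U\downarrow U_*$. Applying the flow of $\partial_\rho$, we see that $S(s_*,U,\rho_0)$ converges as well. So the orbit of $-\partial_U$ through $\gamma(s_*)$ extends beyond time $\tau(s_*)$, a contradiction.
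\end{proof}

\section{The Structure of Pseudo-Gradient CR Yamabe Solitons}

We first check that the models are well defined. Equation (\ref{ode}) is not assumed in the next two statements.

\begin{lemma}\label{mod}
Each $M(U,V,\Lambda)$ is a smooth complete pseudohermitian manifold. The function $s$ is concircular on it, and
\begin{equation}\label{inv}
|\nabla s|^2=U,\qquad\Delta_bs=\tfrac12U',\qquad W=\tfrac14(UV-U''),\qquad|A_{11}|=\tfrac14|UV| .
\end{equation}
\end{lemma}

\begin{proof}
The Wronskian of $p,q$ does not vanish, so (\ref{model}) is a coframe over $I^\circ$. With $h=U'/(2\sqrt U)$ it satisfies
\[
d\theta=2e^1\wedge e^2,\qquad de^1=0,\qquad de^2=h\,e^1\wedge e^2+\tfrac12UV\,\theta\wedge e^1 .
\]
Thus (\ref{str}) holds with $a=0$, $b=UV/4$ and $\sigma=he^2-b\theta$. Since $\nabla s=\sqrt Ue_1$ and $e_1h+h^2=U''/2$, we obtain (\ref{hess}) and (\ref{inv}).

Next consider an endpoint in $I$. The substitution $s\mapsto-s$ only changes the signs of $\theta^1$ and $n_\pm$, so we may take it to be $s_-=0$. Choose $p=n_-/2\pi$ and $q(0)=1$. After dividing by $\Z n_-$ and collapsing, $z=\sqrt s\,e^{ix}$ and $y$ are coordinates near $s=0$. In them, $s=|z|^2$ and $s\,dx$ are smooth, and so is $\theta$ because $p(0)=0$. Since $p'(0)=4/U'(0)$, we can write $Up'/(2s)=2+s\,k(s)$ with $k$ smooth. Then
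\[
e^{ix}\theta^1=\Bigl(\frac Us\Bigr)^{-1/2}\Bigl(2\,dz+iz\Bigl(k\,s\,dx+\frac{Uq'}{2s}\,dy\Bigr)\Bigr).
\]
Hence $(\theta,e^{ix}\theta^1)$ is a smooth coframe across $z=0$. By admissibility, $\Lambda/\Z n_-$ is trivial or generated by a map $(z,y)\mapsto(e^{i\alpha}z,y+\ell)$ with $\ell\neq0$. So it acts freely and properly, and the model is smooth.

Finally, a primitive of $ds/\sqrt U$ is $1$-Lipschitz for $d_c$. By (c), a Cauchy sequence therefore stays over a compact subinterval of $I$. There the translations by $E$ act isometrically and cocompactly, so closed balls of some fixed radius are compact, and the sequence converges.
\end{proof}

\begin{proposition}\label{main}
Let $M$ be complete with $W_0=0$, and let $\psi$ be concircular with $A(\nabla\psi,\nabla\psi)=0$. Then $(M,J,\theta,\psi)$ is isomorphic to $(M(U,V,\Lambda),s)$ for a unique profile and a unique admissible $\Lambda$.
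\end{proposition}

\begin{proof}
\emph{Step 1: the function $V$.} On $M_*$ we have $a=0$. By Lemma \ref{frame}, both $e_2$ and $\T$ annihilate $u$ and $h$, and $\T e_1h=[\T,e_1]h=0$. Then (\ref{W}) gives $\T b=0$, while $e_2b=0$ by (\ref{der}). So $V=4b/u^2$ satisfies
\begin{equation}\label{V}
dV\wedge d\psi=0,\qquad A_{11}=-iV\psi_1^2 ,
\end{equation}
and the second identity is independent of the frame. Near a point of $\mathcal C$, take a smooth frame and write $\psi_1=x+iy$. By Lemma \ref{crit} and (\ref{hess}), the functions $x,y$ are part of a coordinate system. The smooth function $\mathrm{Re}\,A_{11}$ equals $2xyV$ on $M_*$, so it vanishes on $\{xy=0\}$ and is smoothly divisible by $xy$. Hence $V$ extends smoothly to $M$, and (\ref{V}) holds everywhere.

\emph{Step 2: the symmetries.} By (\ref{V}), the linear system
\[
dv=w\,d\psi,\qquad dw=-Vv\,d\psi
\]
is completely integrable. On the universal cover $\widetilde M$ its solutions form a plane $E$, and $(v,w)$ can be prescribed at any one point. Each $v\in E$ satisfies $v_0=0$ and $v_{11}=-Vv\psi_1^2=-iA_{11}v$. By (\ref{ham}), the field
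\[
X_v=v\T+\tfrac12wJ\nabla\psi
\]
preserves $\theta$ and $J$, and it annihilates $\psi$, $V$ and all $\tilde v\in E$. The bracket $[X_v,X_{\tilde v}]$ is a contact field with $\theta([X_v,X_{\tilde v}])=X_v\tilde v=0$, so it vanishes. By Lemma \ref{kill}, these fields generate an action of the additive group $E$ on $\widetilde M$. They span $e_2,\T$ at regular points of $\psi$, and $\T$ at critical points.

\emph{Step 3: the regular part.} Let $\gamma:(r_-,r_+)\to\widetilde M_*$ be a maximal integral curve of $e_1$. Its saturation $E\cdot\gamma$ is open. The action preserves $e_1$, so any two such saturations are equal or disjoint. As $\widetilde M_*$ is connected, $\widetilde M_*=E\cdot\gamma$. Along $\gamma$ the function $\psi$ increases strictly, with range $(s_-,s_+)$ say. Therefore the invariant functions $U=u^2$, $V$ and $v\in E$ are functions of $\psi$, with $w=v'$ and $v''+Vv=0$. In particular they descend to $M$, and so does the action.

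We now work on $M$, where $M_*=E\cdot\gamma$ for the projected curve, which we parametrize by $s=\psi$. The action commutes with the flow of $e_1$. So all points of $M_*$ have the same discrete stabilizer $\Lambda$, which is the kernel of the action. Thus
\begin{equation}\label{map}
(s_-,s_+)\times E/\Lambda\to M_*,\qquad(s,v)\mapsto v\cdot\gamma(s),
\end{equation}
is a diffeomorphism. Since $e^1=d\psi/\sqrt U$, $\theta(X_v)=v$ and $e^2(X_v)=\frac12\sqrt Uv'$, it pulls the coframe back to (\ref{model}).

\emph{Step 4: the ends.} Let $I=\psi(M)$, so that $I^\circ=(s_-,s_+)$. By continuity $|\nabla\psi|^2=U(\psi)>0$ over $I^\circ$. We treat $s_-$; the other end is the same. If $r_-$ is finite, then by completeness $\gamma$ converges to a point $o_-$ with $\psi(o_-)=s_-$. Hence (c) holds if $s_-\notin I$.

Suppose $s_-\in I$ and let $\psi(o)=s_-$. Then $o\in\mathcal C$ and $\rho(o)>0$. On a curve through $o$ tangent to $\xi$, choose a parameter $t$ with $\psi=s_-+t^2$. Then $U$ and $V$ are smooth even functions of $t$. By Whitney's theorem \cite{wh}, they are smooth functions of $t^2=s-s_-$. From (\ref{du}) we get $U'=2\rho$, so (b) holds. In particular $r_-$ is finite and $o_-$ exists.

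Take points $v_j\cdot\gamma(s_j)$ converging to $o$. Then $s_j\to s_-$, and
\[
d_c(v_j\cdot\gamma(s_j),v_j\cdot o_-)=d_c(\gamma(s_j),o_-)\to0 .
\]
So $o$ lies in the closure of $E\cdot o_-$. The orbits in $\mathcal C$ are open in $\mathcal C$, hence closed. Therefore $\psi^{-1}(s_-)=E\cdot o_-$.

The field $X_{n_-}$ vanishes at $o_-$. By (\ref{hess}), its linearization on $\xi$ is $\frac12n_-'\rho J=2\pi J$. An automorphism fixing $o_-$ is an isometry of $g+\theta^2$, so it is determined by the rotation it induces on $\xi_{o_-}$. It follows that $\Lambda\cap\R n_-=\Z n_-$, and that the stabilizer of $o_-$ is $\Lambda+\R n_-$.

Thus $\Lambda$ is admissible, and (\ref{map}) extends to a continuous bijection $M(U,V,\Lambda)\to M$. It is an isometry of the Webster metrics away from submanifolds of codimension two, so it preserves Riemannian distances. By the Myers-Steenrod theorem it is a diffeomorphism, and by continuity it preserves $\theta$ and $J$.

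The data $I,U,V,\Lambda$ were defined intrinsically. On a model the construction returns the given data, since there $X_v$ is translation by $v$. This proves uniqueness.
\end{proof}

\textbf{The Proof of Theorem \ref{B}:}

\begin{proof}
On a non-trivial complete soliton, $A(\nabla\varphi,\nabla\varphi)=0$ by Proposition \ref{czero}. Then Lemma \ref{frame} gives $W_0=-\frac12\T(uh)=0$ on $M_*$, hence on $M$. So Proposition \ref{main} applies. By (\ref{inv}), a model satisfies (\ref{pg}) with $\varphi=s$ if and only if (\ref{ode}) holds. The formulas for $W$ and $|A_{11}|$ follow from (\ref{inv}), and $E$ acts transitively on the level sets.
\end{proof}

\textbf{The Proof of Theorem \ref{C}:}

\begin{proof}
We sort the models by the number of endpoints in $I$.

\underline{Case 1}. There is none. Then $M=I\times E/\Lambda$ is $\R^3$, $\Sph^1\times\R^2$ or $\mathbb T^2\times\R$, according as $\Lambda$ has rank $0$, $1$ or $2$. All three arise from $I=\R$, $U=1$, $V=4\mu$.

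\underline{Case 2}. There is one. Then $M$ is $\R^3$ if $\Lambda$ has rank $1$, and $\Sph^1\times\R^2$ if it has rank $2$.

\underline{Case 3}. There are two. If $\Lambda$ has rank $1$, then $n_+=\pm n_-$ and $M=\Sph^2\times\R$. If it has rank $2$, then $M$ is a union of two solid tori with meridians $n_-$ and $n_+$. Complete $n_-$ to a basis $n_-,m$ of $\Lambda$ with $n_+=l\,n_-+k\,m$ and $k\geq0$. Then $M$ is $\Sph^2\times\Sph^1$ if $k=0$, $\Sph^3$ if $k=1$, and $L(k,l)$ otherwise.

By Lemma \ref{app} below, for every $\mu$ there is a compact profile satisfying (\ref{ode}) with $n_+=n_-$. It yields $\Sph^2\times\R$ and $\Sph^2\times\Sph^1$. There is also one with $n_\pm$ independent. For coprime $k\ge1$ and $l$, the lattice generated by $n_-$ and $(n_+-l\,n_-)/k$ is then admissible, which yields $\Sph^3$ and every lens space.
\end{proof}

\textbf{The Proof of Corollary \ref{D}:}

\begin{proof}
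The torsion vanishes exactly when $V=0$, and then (\ref{ode}) gives $U=4\mu s+\alpha+\beta e^s$. By (a)--(c), $I^\circ$ is a component of $\{U>0\}$, and a finite end belongs to $I$ exactly when it is a simple zero. At $-\infty$ condition (c) always holds, and at $+\infty$ it fails exactly when $\beta>0$.

For $\beta=0$ we get (i) and (ii). For $\beta<0$ the function $U$ is strictly concave, and we get (iii) and (iv). For $\beta>0$ the upper end $s_+$ must be a zero with $U'(s_+)\le0$. This forces $\mu<0$, and strict convexity gives (v) and (vi). Finally, $E$ consists of affine functions, so $n_-$ and $n_+$ are independent in (iii). The manifolds are now read off from Cases 1--3.
\end{proof}

\section{Complete Torsion-free CR Yamabe Solitons}

\textbf{The Proof of Theorem \ref{E}:}

\begin{proof}
We begin with existence. The dilation field $D=x\partial_x+y\partial_y+2t\partial_t$ preserves $J$, and $L_D\Theta=2\Theta$. So $X=\mu D$ gives (i).

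For $m>0$ put $\theta_m=\frac2m\Theta/(1+|z|^2)$. On $(H^3,\Theta)$ we have $(1+|z|^2)_{11}=0$. By (\ref{ham}), the Reeb field $\frac m2X_{1+|z|^2}$ of $\theta_m$ preserves $J$, so $\theta_m$ is torsion-free. The curvature of $w^2\Theta$ is $-4w^{-3}\Delta_bw$ (see \cite{jl}), and $\Delta_b=\frac12(\partial_x^2+\partial_y^2)$ on functions of $z$. This gives
\[
W=m\Bigl(\frac3{1+|z|^2}-1\Bigr),\qquad L_D\theta_m=\frac2{1+|z|^2}\,\theta_m .
\]
Hence $\theta_m$ is a soliton with $X=-3mD$ and $\mu=-m$. On a Legendrian curve of finite $\theta_m$-length, $\int|dz|/\sqrt{1+|z|^2}$ is finite, so $z$ is bounded and the $\Theta$-length is finite too. Thus $\theta_m$ is complete.

Now let $M$ be as in the theorem.

\underline{Case 1}. $W$ is constant. Then $L_X\theta=c\theta$ with $c=2(\mu-W)\neq0$. By Lemma \ref{kill}, $W=0$ and $X$ is complete. In one time direction the flow of $X$ is a strict contraction of $(M,d_c)$. It therefore moves every loop into a small neighborhood of its fixed point, so $M$ is simply connected. Since $d\sigma=0$, there is a global frame with $\sigma=0$. It satisfies $[e_1,e_2]=-2\T$ and $[\T,e_j]=0$. The unit Legendrian fields $e_j$ are complete, and so is $\T$ by Lemma \ref{kill}. These fields thus identify $M$ with $(H^3,\Theta)$.

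\underline{Case 2}. $W$ is not constant. As $A=0$, we have $W_0=0$ and $-2W_{11}=f_{011}=f_{110}=0$. So Proposition \ref{main} applies to $\psi=W$, with $V=0$. By (\ref{inv}), $s=-U''/4$, that is,
\[
U=-\tfrac23s^3+\alpha s+\beta .
\]
Condition (c) fails at infinity, so $I$ is bounded and its ends are zeros of $U$. If both were simple, then $n_\pm$ would be independent and $M$ would be closed, contradicting \cite[Theorem 1.1]{ccc}. Hence one of them is double, and for some $m>0$,
\[
U=\tfrac23(s+m)^2(2m-s),\qquad I=(-m,2m].
\]
If $\Lambda$ had rank $2$, each level set of $s$ would be compact and tangent to $\T$. Then $f_0=2(\mu-s)$ would vanish somewhere on every level set, which is absurd. So $\Lambda=\Z n_+$, and $(M,J,\theta)$ is determined by $m=\frac12\max W$.

This conclusion also applies to $(H^3,\theta_m)$, so $M$ is isomorphic to it. The field $Y=X+3mD$ then preserves $J$ and satisfies $L_Y\theta=2(\mu+m)\theta$. At a maximum point of $W$, Lemma \ref{kill} gives $0=YW=-4m(\mu+m)$. Hence $\mu=-m$.
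\end{proof}

\section{Appendix}

\begin{lemma}\label{app}
For every $\mu\in\R$ there are two profiles on compact intervals satisfying (\ref{ode}), one with $n_-,n_+$ linearly independent and one with $n_+=n_-$.
\end{lemma}

\begin{proof}
We take $I=[-\epsilon,\epsilon]$ and $s=\epsilon t$, and write dots for $t$-derivatives. Let $U_0$ be a smooth even function on $[-1,1]$, positive in the interior and equal to $1-|t|$ near $\pm1$. For $\eta$ in a finite-dimensional subspace of $C_c^\infty(-1,1)$, set
\[
U=U_0-\tfrac18(1-t^2)^2(\epsilon t+4\mu\epsilon^2)+\eta,\qquad
R=\frac{\ddot U-\epsilon\dot U+4\mu\epsilon^2}{U}.
\]
At $t=\pm1$ we have $U=0$ and $\dot U=\mp1$, and the numerator of $R$ vanishes. So $R$ is smooth in $(t,\epsilon,\eta)$ for $(\epsilon,\eta)$ near $(0,0)$, where it equals $R_0=\ddot U_0/U_0$. For $\epsilon>0$, the functions $U$ and $V=R/\epsilon^2$ form a profile satisfying (\ref{ode}).

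Let $v$ solve $\ddot v+Rv=0$ with $v(-1)=0$ and $\dot v(-1)=1$, and put $\Gamma(\epsilon,\eta)=(v(1),\dot v(1))$. Then $n_-=8\pi\epsilon^2v$. Hence $n_\pm$ are independent if $v(1)\neq0$, and they are equal if $\Gamma=(0,-1)$.

First take $U_0$ concave and constant on $[-\frac14,\frac14]$. Then $R_0\le0$, so $v(1)>0$ at $(0,0)$. This persists for small $\epsilon>0$ and gives the first profile.

Next replace $U_0$ by $U_0e^{k\chi}$, where $\chi\in C_c^\infty(-\frac14,\frac14)$ is even and non-zero. This adds $k\ddot\chi+k^2\dot\chi^2$ to $R_0$. The lowest Dirichlet eigenvalue of $-d^2/dt^2-R_0$ is positive for $k=0$. Testing with $\cos(\pi t/2)$ shows that it tends to $-\infty$ as $k\to\infty$. Fix $k$ for which it is zero. At $(0,0)$ the solution $v$ is then a first eigenfunction, hence even, so $\Gamma(0,0)=(0,-1)$.

We claim that the derivative of $\Gamma$ at $(0,0)$ in the directions $\eta\in C_c^\infty(-1,1)$ is onto $\R^2$. The variation of $R$ is $\delta R=(\ddot\eta-R_0\eta)/U_0$. For any solution $w$ of $\ddot w+R_0w=0$,
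\[
(w\,\delta\dot v-\dot w\,\delta v)(1)=-\int_{-1}^1\delta R\;vw\,dt .
\]
If the claim fails, this vanishes for some $w\neq0$ and all $\eta$. Then $y=vw/U_0$ solves $\ddot y=R_0y$ on $(-1,1)$, as does $U_0$. So $N=vw=U_0y$ is a product of two solutions of each of the equations $\ddot y=\pm R_0y$, and therefore
\[
\dddot N=-(4R_0\dot N+2\dot R_0N)\qquad\text{and}\qquad\dddot N=4R_0\dot N+2\dot R_0N .
\]
Thus $N$ is a polynomial and $R_0N^2$ is constant. Since $R_0$ vanishes near $\pm1$ but not identically, $N\equiv0$. This is impossible, because $v$ and $w$ have isolated zeros, and the claim follows.

Restrict $\eta$ to a plane on which the derivative is bijective. By the implicit function theorem, $\Gamma(\epsilon,\eta)=(0,-1)$ has a small solution $\eta$ for each small $\epsilon>0$. This gives the second profile.
\end{proof}

\end{document}
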